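\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\def\Aa{{\mathcal A}}
\def\Cc{{\mathcal C}}
\def\Ee{{\mathcal E}}
\def\Ff{{\mathcal F}}
\def\Nn{{\mathcal N}}
\def\Rr{{\mathcal R}}
\def\Af{\mathbb{A}}
\def\Cf{\mathbb{C}}
\def\Ef{\mathbb{E}}
\def\Rf{\mathbb{R}}
\def\Tf{\mathbb{T}}
\def\Zf{\mathbb{Z}}
\def\dd{\partial}
\def\e{\varepsilon}
\def\ii{\mathrm{i}}
\def\cc{\mathsf{c}}
\def\tp{{\rm top}}
\def\noi{\noindent}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Ad}{Ad}
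\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A Converse to the Local Family Index Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and Preliminaries}

Let $X$ be a closed Riemannian spin manifold of even dimension $n$
and let $D$ be the Dirac operator twisted by a Hermitian bundle $W$
with unitary connection. Every odd differential operator with the
principal symbol of $D$ is $D+c(\Phi)$ for a unique form $\Phi$ of odd
degree with values in $\End(W)$, acting by Clifford multiplication.
The heat kernel $K_t$ of $(D+c(\Phi))^2$ has an expansion as $t\to0+$
\begin{equation}\label{e:single}
\str K_t(x,x)\,{\rm vol}\sim\sum_{l\geq -n/2}t^l\rho_l(x)\ ,
\end{equation}
in which $\rho_0$ integrates to the index and the other coefficients
integrate to zero. The local index theorem says that for $\Phi=0$ the
$\rho_l$ with $l<0$ vanish pointwise and $\rho_0$ is the Atiyah-Singer
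integrand.

The cancellation can fail when $\Phi\neq0$. Examples are known for the
Dolbeault complex of a Hermitian manifold \cite{GNP} and for
perturbations of the de Rham complex \cite{BGKS}. In the other
direction, Bismut \cite{B2} proved that it persists when $\Phi$ is a
closed scalar $3$-form, and Getzler \cite{G2} showed that it can always
be restored by multiplying the $k$-form component $\Phi_k$ by
$t^{(k-1)/2}$. In this paper we prove that closed $3$-forms are
essentially the only perturbations for which the local index theorem,
and its version for families, remains true for all metrics and
connections.

\vskip 2mm

Let $\pi:M\to B$ be a $C^\infty$ fibration with closed fibres of even
dimension $n$ and a spin structure on $T(M/B)$. We fix a horizontal
distribution $T^HM$ and a Hermitian bundle $W\to M$. The tensor product
$\Ee=S\otimes W$ with the vertical spinor bundle is graded by chirality.
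A vertical metric $g$ determines a connection $\nabla^{M/B}$ on $T(M/B)$,
with curvature $R$. Together with a connection $\nabla$ on $W$, with
curvature $F$, it determines the Bismut superconnection \cite{B1,BGV}
\begin{equation}\label{e:bismut}
\Af=D+\nabla^{\pi_*\Ee}-\tfrac14\,c(T)\ ,
\end{equation}
where $T$ is the curvature of $T^HM$. A form $\alpha\in\Aa(M,\End W)$
acts on $\pi^*(\wedge T^*B)\otimes\Ee$ by an operator $m(\alpha)$, its
horizontal factors by exterior multiplication and its vertical factors
by Clifford multiplication.

\begin{defn}
A superconnection of Dirac type is one which differs from $\Af$ by a
bundle endomorphism. Thus it is $\Af_\Phi=\Af+m(\Phi)$ for a unique
$\Phi=\Phi_1+\Phi_3+\ldots\in\Aa^{\rm odd}(M,\End W)$.
\end{defn}

We do not assume that $\Af_\Phi$ is self-adjoint. Let $\delta_t$
multiply $j$-forms on $B$ by $t^{-j/2}$ and put
$\Af_{\Phi,t}=t^{1/2}\delta_t\Af_\Phi\delta_t^{-1}$. We consider the
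Chern character form and the zeta-Chern form
\begin{equation}\label{e:forms}
\ch(\Af_{\Phi,t})=\Str\big(e^{-\Af_{\Phi,t}^2}\big)\ ,\qquad
\cc_\zeta(\Af_{\Phi,t})=\sdet_{\zeta,\pi}\big(I+\Af_{\Phi,t}^2\big)\ .
\end{equation}
The second is the zeta determinant form introduced by Scott \cite{S} to
represent the total Chern class of the index bundle. For $\Phi=0$ both
have a limit as $t\to0+$, by \cite{B1} and \cite{S}. It is remarked in
\cite{S} that there is no such limit for a general superconnection. We
ask for which $\Phi$ there is one.

The question must be put for a sufficiently large base, since when $B$
is a point the forms \eqref{e:forms} do not depend on $t$. We therefore
allow auxiliary parameters. For $N\geq0$ let $M_N$ be the fibration
$M\times\Rf^N\to B\times\Rf^N$, with $T^HM$, $W$ and $\Phi$ pulled back
from $M$.

A scalar (complex valued) odd form $H$ on $M$ defines an odd form
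$\Theta_H$ with values in the skew endomorphisms of $T(M/B)\otimes\Cf$,
and hence a superconnection on that bundle with curvature $R_H$, by
\begin{equation}\label{e:theta}
g(\Theta_HX,Y)=-2\,\iota_Y\iota_XH\ ,\qquad
R_H=(\nabla^{M/B}+\Theta_H)^2\ .
\end{equation}
We call a scalar form $\Xi$ of odd degree at least $3$
\emph{inessential} if $d\Xi=0$ and $\Theta_\Xi=0$. An inessential form
can be removed locally by a gauge transformation and has no effect on
the heat coefficients (Lemma~\ref{l:gauge}). As usual,
$\widehat A(R)=\det^{1/2}\big(\frac{R/2}{\sinh(R/2)}\big)$.

\begin{thm}\label{t:1}
For $\Phi\in\Aa^{\rm odd}(M,\End W)$ the following are equivalent.
\begin{itemize}
\item[(a)] For every $N$, and every vertical metric and unitary
connection over $M_N$, the form $\ch(\Af_{\Phi,t})$ has a pointwise
limit as $t\to0+$.
\item[(b)] The same holds for $\cc_\zeta(\Af_{\Phi,t})$.
\item[(c)] $\Phi_3$ is a closed scalar form $H$, and $\Phi_k$ is an
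inessential scalar form for each $k\geq5$.
\end{itemize}
When these conditions hold the limits are
\begin{equation}\label{e:chlimit}
\lim_{t\to0+}\ch(\Af_{\Phi,t})=a:=(2\pi\ii)^{-n/2}\int_{M/B}
\widehat A(R_H)\,\tr e^{-(\nabla+\Phi_1)^2}\ ,
\end{equation}
\begin{equation}\label{e:climit}
\lim_{t\to0+}\cc_\zeta(\Af_{\Phi,t})
=\exp\Big(-\sum_{q\geq1}(q-1)!\,a_{[2q]}\Big)\ ,
\end{equation}
where $a_{[2q]}$ is the component of $a$ of degree $2q$.
\end{thm}

Most of condition (c) is forced without varying the metric. There is
one exception, in degree five.

\begin{thm}\label{t:2}
Fix a vertical metric on $M$ and pull it back to each $M_N$.
\begin{itemize}
\item[(a)] Suppose that one of the two forms \eqref{e:forms} has a
pointwise limit as $t\to0+$ for every $N$ and every unitary connection
over $M_N$. Then $\Phi_k$ is scalar and closed for $k\geq3$, and
inessential for $k\geq7$.
\item[(b)] Let $M=\Tf^n\times B$ be a product family of flat tori, with
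$n\geq6$ and Euclidean coordinates $x^j$, and let
$\Phi=\lambda\,dx^1\wedge\ldots\wedge dx^5$ with $\lambda\in\Cf$. Then
both forms \eqref{e:forms} converge for every $N$ and every connection.
\end{itemize}
\end{thm}

In particular, if $\Phi$ has degree at most $3$ then, whatever the given
metric, convergence for all connections over all $M_N$ is equivalent to
$\Phi_3$ being scalar and closed.

The proofs rest on a local index theorem for closed forms of arbitrary
odd degree. In its index density both connections of the Atiyah-Singer
integrand are replaced by superconnections. Write $[\alpha]^\tp$ for the
image of a form $\alpha$ on $M$ in
$\pi^*(\wedge T^*B)\otimes\wedge^nT^*(M/B)$, the integrand of
$\int_{M/B}\alpha$.

\begin{thm}\label{t:3}
Let $H=H_3+H_5+\ldots$ be a closed scalar odd form on $M$, let
$\Psi=\Psi_1+\Psi_3+\ldots\in\Aa^{\rm odd}(M,\End W)$ be arbitrary, and
put
\begin{equation}\label{e:phiu}
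\Phi(u)=\sum_{j\geq0}u^j\,(H_{2j+3}+\Psi_{2j+1})\ .
\end{equation}
Let $K_t$ be the kernel of $\exp(-t\Af_{\Phi(t)}^2)$. Then as $t\to0+$,
uniformly on compact subsets of $M$,
\begin{equation}\label{e:lit}
\delta_t\str K_t(x,x)\,{\rm vol}=(2\pi\ii)^{-n/2}
\Big[\widehat A(R_H)\,\tr e^{-(\nabla+\Psi)^2}\Big]^\tp+O(t)\ .
\end{equation}
\end{thm}

Thus a closed scalar $k$-form needs only the factor $t^{(k-3)/2}$, one
power of $t$ less than a general form, and it then appears in the
$\widehat A$-form rather than in the Chern character. For a single
operator the method gives the following two statements, in which no
auxiliary parameters occur.

\begin{cor}\label{c:1}
Let $W$ be a line bundle over $X$. The density \eqref{e:single} has a
limit as $t\to0+$ for every metric on $X$ and every unitary connection
on $W$ if and only if $d\Phi_3=0$ and $\Phi_k=0$ for $k\geq5$.
\end{cor}

\begin{cor}\label{c:2}
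Let $X$ be a compact Hermitian manifold with fundamental form $\omega$.
The pointwise heat supertrace of the Dolbeault complex
$\Aa^{0,*}(X,L)$ has a limit as $t\to0+$ for every Hermitian metric on
the trivial holomorphic line bundle $L$ if and only if
$\dd\bar\dd\omega=0$.
\end{cor}

\noi{\bf Remarks.}\newline
\noi[1] The case $H=0$ of Theorem~\ref{t:3} is due to Getzler \cite{G2},
and for families to Kahle \cite{K}. The case $H=H_3$, $\Psi=0$ is
Bismut's theorem \cite{B2}, with a version for Hermitian fibrations in
\cite{B3}. The sufficiency of the conditions in Corollaries~\ref{c:1}
and \ref{c:2} is likewise in \cite{B2}. For $n=4$ the divergent term
$t^{-1}d\Phi_3$ is known in physics as the Nieh-Yan term \cite{CZ}. What
is added here is the treatment of closed forms of degree $5$ and higher,
and the necessity statements. The proof of Theorem~\ref{t:3} adapts
Getzler's rescaling \cite{G1}, as presented in \cite{BGV}, and Bismut's
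use of $dH=0$ to exchange the indices of a curvature tensor.

\vskip 1mm

\noi[2] Changing the coefficient of $c(T)$ in \eqref{e:bismut} amounts
to taking for $\Phi$ a multiple of the $3$-form
$g(T(\cdot,\cdot),\cdot)$. By Theorem~\ref{t:2}, for any given geometry
in which this form is not closed, Bismut's coefficient is the only one
that gives convergence for all connections.

\vskip 1mm

\noi[3] The classification does not cover pseudodifferential
perturbations of $\Af$, or $\Zf_2$-graded twisting bundles $W$. For a
fixed metric we do not determine exactly which closed $5$-forms are
allowed.

\section{Asymptotic Expansion of the Heat Trace Form}

Throughout, $e_i$ is a local orthonormal frame of $T(M/B)$ and
$\iota_i$ is contraction with $e_i$. We complete it by horizontal
vectors to a frame $e_a$ of $TM$, with dual frame $e^a$, and put
$c^i=m(e^i)$, so that $(c^i)^2=-1$. The map $m$ identifies
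$\wedge T^*M$ with the bundle of algebras
$\Cc=\pi^*(\wedge T^*B)\otimes{\rm Cl}(T(M/B))$. For homogeneous forms
with values in $\End W$ the product is
\begin{multline}\label{e:product}
m(\alpha)m(\beta)=m\Big(\alpha\wedge\beta
+(-1)^{|\alpha|}\sum_i\iota_i\alpha\wedge\iota_i\beta\\
-\sum_{i<j}\iota_i\iota_j\alpha\wedge\iota_i\iota_j\beta+\ldots\Big)\ ,
\end{multline}
where the omitted terms have degree at most $|\alpha|+|\beta|-6$. In
particular, the supercommutator $[m(e^a),m(\alpha)]$ is
$-2m(\iota_a\alpha)$ if $e_a$ is vertical and zero if $e_a$ is
horizontal.

We use the following facts from \cite[\S\S10.1--10.3]{BGV}. There is a
torsion-free connection on $TM$ which preserves $T(M/B)$ and restricts
there to $\nabla^{M/B}$. Write $\nabla_a$ for the resulting covariant
derivative of $\End W$-valued forms, so that
$d^\nabla=\sum_ae^a\wedge\nabla_a$. There is a connection $\nabla^\Ef$
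on $\Ef=\pi^*(\wedge T^*B)\otimes\Ee$ such that
\begin{equation}\label{e:clifford}
[\nabla^\Ef_a,m(\alpha)]=m(\nabla_a\alpha)\ ,\qquad
\Af=\sum_am(e^a)\nabla^\Ef_a\ .
\end{equation}
Its curvature along the fibres is
\begin{equation}\label{e:curv}
\Omega_{ij}=\tfrac12\,m\big(g(Re_i,e_j)\big)+F(e_i,e_j)\ ,
\end{equation}
and, with $\Delta$ its Bochner Laplacian along the fibres and ${\rm scal}$
their scalar curvature,
\begin{equation}\label{e:lich0}
\Af^2=\Delta+\tfrac14\,{\rm scal}+m(F)\ .
\end{equation}
These formulas do not require $\nabla$ to be unitary. Note that adding
$m(\Phi_1)$ to $\Af$ is the same as replacing $\nabla$ by
$\nabla+\Phi_1$.

\begin{lem}\label{l:lich}
Put $\omega_i=m(\iota_i\Phi)$ and let $\widehat\Delta$ be the Bochner
Laplacian of the fibrewise connection
$\widehat\nabla_i=\nabla_i^\Ef+\omega_i$. Then
$\Af_\Phi^2=\widehat\Delta+V$ with
\begin{equation}\label{e:V}
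V=\tfrac14\,{\rm scal}+m(F+d^\nabla\Phi)+m(\Phi)^2+\sum_i\omega_i^2\ .
\end{equation}
The curvature of $\widehat\nabla$ is
\begin{equation}\label{e:hatcurv}
\widehat\Omega_{ij}=\Omega_{ij}
+m(\iota_j\nabla_i\Phi-\iota_i\nabla_j\Phi)+[\omega_i,\omega_j]\ .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:product} and \eqref{e:clifford},
\[
[\Af,m(\Phi)]=m(d^\nabla\Phi)-\sum_im(\iota_i\nabla_i\Phi)
-2\sum_i\omega_i\nabla_i^\Ef\ ,
\]
while
\[
\widehat\Delta=\Delta-\sum_im(\iota_i\nabla_i\Phi)
-2\sum_i\omega_i\nabla_i^\Ef-\sum_i\omega_i^2\ .
\]
With \eqref{e:lich0} this gives \eqref{e:V}. Equation
\eqref{e:hatcurv} is the usual formula for the change of curvature.
\end{proof}

So $\Af_\Phi^2$ is a family of generalized Laplacians, and its heat
kernel has an expansion
$K_t(x,x)\sim(4\pi t)^{-n/2}\sum_{r\geq0}t^rk_r(x)$ with $k_r$ an even
section of $\Cc\otimes\End W$. The expansion is locally uniform in any
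parameters and may be differentiated with respect to them
\cite[Chapter 2]{BGV}. Since
$\str m(\alpha)\,{\rm vol}=(-2\ii)^{n/2}[\tr\alpha]^\tp$, the density
$\delta_t\str K_t(x,x)\,{\rm vol}$ has the expansion
\begin{equation}\label{e:rho}
\sum_{l}t^l\rho_l(\Phi):=(2\pi\ii)^{-n/2}\sum_{r,d}t^{\,r-d/2}\,
\big[\tr(m^{-1}k_r)_d\big]^\tp\ ,
\end{equation}
where the subscript $d$ denotes the component of total degree $d$. Only
even $d$ occur, so $l$ is an integer. Integration over the fibre gives
\begin{equation}\label{e:chexp}
\ch(\Af_{\Phi,t})\sim\sum_lt^la_l\ ,\qquad a_l=\int_{M/B}\rho_l(\Phi)\ .
\end{equation}

In local coordinates $\rho_l(\Phi)$ is a polynomial in finitely many
derivatives of $\Phi$ and of the connection form of $\nabla$, with
coefficients depending smoothly on a finite jet of $g$ and $T^HM$. It is
therefore defined for germs of these data. It is natural under all local
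isomorphisms of the data, including those reversing the orientation of
the fibres, because $k_r$ is computed inside $\Cc\otimes\End W$ from the
covariant derivatives of $V$, $\widehat\Omega$ and the Riemann curvature.
We write
\[
\rho_l'(\Phi)=\frac{d}{ds}\Big|_{s=0}\rho_l(s\Phi)
\]
for the part linear in $\Phi$. We shall also use the transgression
formula \cite[Theorem 9.17]{BGV}
\begin{equation}\label{e:trans}
\frac{d}{ds}\ch(\Af_{s\Phi,t})
=-\,d\Str\big(m(\Phi)_t\,e^{-\Af_{s\Phi,t}^2}\big)\ ,
\end{equation}
where $m(\Phi)_t=t^{1/2}\delta_t\,m(\Phi)\,\delta_t^{-1}$.

\begin{lem}\label{l:gauge}
If $\Xi$ is inessential then $\rho_l(\Phi+\Xi)=\rho_l(\Phi)$ for all
$l$ and $\Phi$.
\end{lem}

\begin{proof}
Take local coordinates $z$ on the base and $x$ along the fibres. As
$\Theta_\Xi=0$, each term of $\Xi$ contains at most one $dx^j$. The part
containing one is closed along the fibres, so it is $d_x\beta_1$ for a
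form $\beta_1$ containing no $dx^j$. Then $\Xi-d\beta_1$ is closed and
contains no $dx^j$, so it is pulled back from the base and is locally
exact there. Hence locally $\Xi=d\beta$ with $\beta$ an even horizontal
form.

The element $m(\beta)$ is central in $\Cc\otimes\End W$. The forms
$\nabla_a\beta$ are again horizontal, so \eqref{e:clifford} gives
$[\Af_\Phi,m(\beta)]=m(d\beta)$. Therefore
$\Af_{\Phi+\Xi}=e^{-m(\beta)}\Af_\Phi\,e^{m(\beta)}$ locally. This
conjugates each $k_r$ by a central element, and so leaves it unchanged.
\end{proof}

\section{Closed Forms and the Local Family Index Theorem}

Here we prove Theorem~\ref{t:3}. Regard $u$ in \eqref{e:phiu} as an
indeterminate and write $\Phi=\Phi(u)=H(u)+\Psi(u)$. Filter
$(\Cc\otimes\End W)[u]$ by
\[
\Ff_d={\rm span}\,\{u^jm(\alpha)\ |\ \deg\alpha-2j\leq d\}\ .
\]
By \eqref{e:product} this is an algebra filtration, with associated
graded algebra $(\wedge T^*M\otimes\End W)[u]$. We have
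$m(H(u))\in\Ff_3$ and $m(\Psi(u))\in\Ff_1$.

\begin{lem}\label{l:symbols}
The map $\ad\omega_i$ preserves each $\Ff_d$. Moreover $V$ and
$\widehat\Omega_{ij}$ lie in $\Ff_2$, and modulo $\Ff_0$
\begin{equation}\label{e:symbols}
V\equiv m\big((\nabla+\Psi(u))^2\big)\ ,\qquad
\widehat\Omega_{ij}\equiv\tfrac12\,m\big(g(R_{H(u)}e_i,e_j)\big)\ .
\end{equation}
\end{lem}

\begin{proof}
We omit the argument $u$. Since $\iota_iH$ is even and scalar, the first
term of \eqref{e:product} cancels in any commutator with
$m(\iota_iH)\in\Ff_2$. Hence $\ad m(\iota_iH)$ preserves the filtration.
So does $\ad m(\iota_i\Psi)$, because $m(\iota_i\Psi)\in\Ff_0$.

In $m(\Phi)^2+\sum_i\omega_i^2$ the terms
$\iota_i\Phi\wedge\iota_i\Phi$ cancel by \eqref{e:product}. The terms in
which each factor is contracted three or more times lie in $\Ff_0$. What
remains is
\[
m\Big(\Phi\wedge\Phi+\sum_{i<j}\iota_i\iota_j\Phi\wedge
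\iota_i\iota_j\Phi\Big)\ .
\]
The forms $H$ and $\iota_i\iota_jH$ are odd and scalar, so they drop out
of these squares. The expression is therefore congruent to
$m(\Psi\wedge\Psi)$. Also $d^\nabla\Phi=d^\nabla\Psi$, and the formula
for $V$ follows from \eqref{e:V}.

In \eqref{e:hatcurv} all terms involving $F$ or $\Psi$ lie in $\Ff_0$.
Put $h_{ij}=\iota_j\iota_iH=-\frac12g(\Theta_He_i,e_j)$. Applying
$\iota_j\iota_i$ to the equation $\sum_ae^a\wedge\nabla_aH=0$ gives
\[
\iota_j\nabla_iH-\iota_i\nabla_jH
=-\sum_ae^a\wedge\iota_j\iota_i\nabla_aH
=\tfrac12\,g\big((d^\nabla\Theta_H)e_i,e_j\big)\ ,
\]
where $d^\nabla\Theta_H$ is formed with $\nabla^{M/B}$. By
\eqref{e:product},
\[
[m(\iota_iH),m(\iota_jH)]\equiv2\sum_km(h_{ik}\wedge h_{jk})
=\tfrac12\,m\big(g((\Theta_H\wedge\Theta_H)e_i,e_j)\big)\ .
\]
Adding these two contributions to \eqref{e:curv} proves the formula for
$\widehat\Omega_{ij}$.
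\end{proof}

\begin{prop}\label{p:filtration}
The heat coefficient $k_r$ of $\Af_{\Phi(u)}^2$ lies in $\Ff_{2r}$. If
$\sigma(k_r)$ is its class in $\Ff_{2r}/\Ff_{2r-1}$, then
\begin{equation}\label{e:mehler}
\sum_r\sigma(k_r)=\widehat A(R_{H(u)})\,e^{-(\nabla+\Psi(u))^2}\ .
\end{equation}
\end{prop}

\begin{proof}
Fix $p\in M$ and normal coordinates $x$ at $p$ on its fibre, and let
$\Rr=\sum x^i\dd_i$. First trivialize $\Ef$ by radial parallel transport
for $\nabla^\Ef$. By \eqref{e:clifford} this respects the filtration.
The radial trivialization for $\widehat\nabla$ differs from it by the
solution of $\Rr U=-\omega(\Rr)U$, $U(0)=1$. Then
\[
\Rr\,\Ad(U^{-1})=\Ad(U^{-1})\circ\ad\omega(\Rr)\ .
\]
By Lemma~\ref{l:symbols} and induction on the degree in $x$, the Taylor
coefficients of $\Ad(U^{-1})$ are polynomial in $u$ and preserve the
filtration. Hence, in the radial trivialization for $\widehat\nabla$,
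all Taylor coefficients of $V$ and $\widehat\Omega$ lie in $\Ff_2$.
Write $\widehat\nabla=d+A$ in this trivialization. The Lie derivative of
$A$ along $\Rr$ is $\iota_\Rr\widehat\Omega$. So the Taylor coefficients
of $A$ also lie in $\Ff_2$, and
\[
A_i=-\tfrac12\sum_j\widehat\Omega_{ij}(p)\,x^j+O(|x|^2)\ .
\]

Say that a formal series $\sum_\gamma\psi_\gamma x^\gamma$ has order at
most $d$ if $\psi_\gamma\in\Ff_{d+|\gamma|}$ for all $\gamma$. Then
$x^i$ lowers the order by one, while $\dd_i$ and $A_i$ raise it by at
most one. Let $J$ be the Jacobian of the exponential map and put
$P=J^{1/2}\Af_\Phi^2J^{-1/2}$. The metric and $J$ are scalar and are
Euclidean to first order at $x=0$. It follows that $P$ raises the order
by at most two, and by \eqref{e:symbols} it acts on leading terms as
\[
P_0=-\sum_i\Big(\dd_i-\tfrac14\sum_jg(R_{H(u)}e_i,e_j)\,x^j\Big)^2
+(\nabla+\Psi(u))^2\ ,
\]
with coefficients evaluated at $p$.

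By \cite[Theorem 2.26]{BGV} we have $k_r(p)=\psi_r(0)$, where
$\psi_0=1$ and $(\Rr+r)\psi_r=-P\psi_{r-1}$. Inductively $\psi_r$ has
order at most $2r$, and the leading terms satisfy the same recursion
with $P_0$ in place of $P$. They are therefore the coefficients of the
formal heat kernel of $P_0$. The entries of the skew matrix $R_{H(u)}$
are even scalar forms, so they commute with each other and with
$(\nabla+\Psi(u))^2$. Mehler's formula \cite[Theorem 4.13]{BGV} applies
and gives
\[
\sum_rt^r\sigma(k_r)=\widehat A(tR_{H(u)})\,e^{-t(\nabla+\Psi(u))^2}\ .
\qedhere
\]
\end{proof}

The heat expansion is uniform for $u\in[0,1]$, so we may put $u=t$ in
\eqref{e:rho}. A term $u^jm(\alpha)$ of $k_r$ with $\deg\alpha=d$ then
carries the power $t^{\,r+j-d/2}$. By Proposition~\ref{p:filtration} the
exponent is a non-negative integer, and it is zero exactly for the terms
which make up $\sigma(k_r)$. Thus \eqref{e:mehler} gives \eqref{e:lit},
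and Theorem~\ref{t:3} is proved.

\vskip 2mm

Taking $\Psi=s\varphi$, $H=0$, or $H=s\varphi$, $\Psi=0$, and comparing
the terms linear in $s$, we can read off the strongest divergence caused
to first order by an unscaled form $\varphi$.

\begin{cor}\label{c:linear}
{\rm(a)} If $\varphi\in\Aa^{2j+1}(M,\End W)$ then $\rho'_l(\varphi)=0$
for $l<-j$, and
\begin{equation}\label{e:lin1}
\rho'_{-j}(\varphi)=-(2\pi\ii)^{-n/2}
\big[\widehat A(R)\,\tr(d^\nabla\varphi\;e^{-F})\big]^\tp\ .
\end{equation}
{\rm(b)} If $\varphi$ is a closed scalar form of degree $2j+3$ then
$\rho'_l(\varphi)=0$ for $l<-j$, and
\begin{equation}\label{e:lin2}
\rho'_{-j}(\varphi)=(2\pi\ii)^{-n/2}
\big[\widehat A'(\varphi)\,\tr e^{-F}\big]^\tp\ ,
\end{equation}
where $\widehat A'(\varphi)=\frac{d}{ds}\big|_{s=0}
\widehat A(R+s\,d^\nabla\Theta_\varphi)$.
\end{cor}

Since $\widehat A(R)=1-\frac1{48}\tr R^2+\ldots$, every term of
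$\widehat A'(\varphi)$ contains a factor $R$. By the Bianchi identity
\begin{equation}\label{e:lowest}
\widehat A'(\varphi)=-\tfrac1{24}\,d\tr(R\,\Theta_\varphi)
+\text{forms of higher degree.}
\end{equation}
The proof of Proposition~\ref{p:filtration} is local, so all these
statements hold for germs.

\section{Zeta-Chern Forms}

We now reduce the convergence of either form \eqref{e:forms} to a
pointwise condition. Fix a point of the base. For small $t$ the spectrum
of $I+\Af_{\Phi,t}^2$ lies in the right half-plane, and by definition
$\log\cc_\zeta(\Af_{\Phi,t})$ is minus the derivative at $s=0$ of the
meromorphic continuation of
$\zeta_t(s)=\Str\big((I+\Af_{\Phi,t}^2)^{-s}\big)$.

\begin{lem}\label{l:zeta}
With $a_l$ as in \eqref{e:chexp}, as $t\to0+$
\begin{equation}\label{e:logc}
\log\cc_\zeta(\Af_{\Phi,t})=\sum_{q\geq0}\ \sum_{l\leq0}
\kappa_{l+q}\,t^l\,(a_l)_{[2q]}+O(t)\ ,
\end{equation}
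where $\kappa_r=-(r-1)!$ for $r\geq1$, $\kappa_0=0$, and $\kappa_r\neq0$
for $r<0$.
\end{lem}

\begin{proof}
The component of degree $2q$ of $\Str(e^{-\tau\Af_{\Phi,t}^2})$ is
$\tau^q\ch(\Af_{\Phi,\tau t})_{[2q]}$. Hence for large ${\rm Re}(s)$
\[
\zeta_t(s)_{[2q]}=\frac1{\Gamma(s)}\int_0^\infty
\tau^{s+q-1}e^{-\tau}\ch(\Af_{\Phi,\tau t})_{[2q]}\,d\tau\ .
\]
Write $\ch(\Af_{\Phi,\tau})=\sum_{l\leq0}\tau^la_l+b(\tau)$. The heat
semigroup grows at most exponentially, so $|b(\tau)|\leq C\tau e^{C\tau}$
for all $\tau>0$. When $Ct<1/2$ the contribution of $b$ to $\zeta_t(s)$
is holomorphic near $s=0$, with derivative $O(t)$. The term $\tau^la_l$
contributes $t^l(a_l)_{[2q]}\,\Gamma(s+q+l)/\Gamma(s)$. This proves
\eqref{e:logc} with
$\kappa_r=-\frac{d}{ds}\big|_{s=0}\Gamma(s+r)/\Gamma(s)$. The values for
$r\geq0$ are as stated, and for $r\geq1$
\[
\kappa_{-r}=\frac{(-1)^{r+1}}{r!}\Big(1+\frac12+\ldots+\frac1r\Big)\ .
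\qedhere
\]
\end{proof}

\begin{prop}\label{p:pointwise}
Let the vertical metrics range either over all metrics on the $M_N$ or
over the pull-backs of one metric on $M$. In each case the following are
equivalent, each being required for all $N$, all these metrics and all
unitary connections over $M_N$.
\begin{itemize}
\item[(a)] $\ch(\Af_{\Phi,t})$ converges as $t\to0+$.
\item[(b)] $\cc_\zeta(\Af_{\Phi,t})$ converges as $t\to0+$.
\item[(c)] $\rho_l(\Phi)=0$ on $M_N$ for all $l<0$.
\end{itemize}
\end{prop}

\begin{proof}
In degree zero $\zeta_t(s)$ is the index, so $\cc_\zeta$ has degree zero
part $1$ and converges if and only if its logarithm does. By
\eqref{e:chexp} and \eqref{e:logc}, (c) implies (a) and (b).

For the converse we add variables, in the manner of \cite{BF}. Given data
on $M_N$ and a real function $f$ on $M_N$, pull them back to $M_{N+4}$,
with new coordinates $y^1,\ldots,y^4$, and use the unitary connection
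\[
\nabla+\ii f\,y^1dy^2+\ii\,y^3dy^4\ .
\]
At $y=0$ this adds $\ii f\,dy^1dy^2+\ii\,dy^3dy^4$ to $\Af_{\Phi,t}^2$.
By Duhamel's formula the new Chern character form at $y=0$ is
\[
\Big(\ch(\Af_{\Phi,t})-\ii\,dy^1dy^2\,
\Str\big(fe^{-\Af_{\Phi,t}^2}\big)\Big)\,(1-\ii\,dy^3dy^4)\ .
\]
So $\big(\int f\rho_l\big)_{[2q]}$ occurs in the new coefficient $a_l$
twice, in degree $2q+2$ with the factor $dy^1dy^2$ and in degree $2q+4$
with the factor $dy^1dy^2dy^3dy^4$. For $l<0$ it vanishes if (a) holds.
It also vanishes if (b) holds, since $\kappa_{l+q+1}$ and
$\kappa_{l+q+2}$ are not both zero. As $f$ is arbitrary, (c) follows.
\end{proof}

If $\Phi$ satisfies (c) of Theorem~\ref{t:1}, then
$\rho_l(\Phi)=\rho_l(\Phi_1+H)$ by Lemma~\ref{l:gauge}. We can apply
Theorem~\ref{t:3} with $\Psi=\Phi_1$, and then $\Phi(u)$ does not depend
on $u$. This gives (a) of Theorem~\ref{t:1} and \eqref{e:chlimit}, and
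Lemma~\ref{l:zeta} gives (b) and \eqref{e:climit}.

\section{The Converse Theorem}

It remains to deduce the form of $\Phi$ from the vanishing of the
$\rho_l(\Phi)$ with $l<0$. These are nonlinear equations for $\Phi$. We
linearize them by magnifying a neighbourhood of a point.

Fix $p\in M$ and a unitary trivialization of $W$ near $p$. Choose base
coordinates $z$ and fibre coordinates $x$, centred at $p$, such that at
$p$ the $\dd/\dd x^i$ are orthonormal and the $\dd/\dd z^\alpha$ are
horizontal. Let $G=(g,T^HM)$. We write $G_\e=(g_\e,T^H_\e)$ and $\Phi_\e$
for the objects whose coefficient functions are those of $G$ and $\Phi$
evaluated at $(\e z,\e x)$. These depend smoothly on $\e$, the geometry
$G_0$ is a flat product, and
\begin{equation}\label{e:taylor}
\e\Phi_\e=\e\Phi^0+\e^2\Phi^1+O(\e^3)\ ,
\end{equation}
where $\Phi^0=\Phi(p)$ has constant coefficients and $\Phi^1$ has linear
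coefficients. We now show the geometry and the connection in the
notation for $\rho_l$.

\begin{lem}\label{l:blowup}
Suppose that $\rho_l(G,\nabla;\Phi)=0$ for all $l<0$ and all unitary
connections over $M_N$. Then for all $\e>0$ and every germ of a
connection $\nabla$ at the origin, unitary or not,
\begin{equation}\label{e:blowup}
\rho_l(G_\e,\nabla;\e\Phi_\e)(0)=0\qquad(l<0)\ .
\end{equation}
If the hypothesis holds for all vertical metrics on $M_N$, then in
\eqref{e:blowup} we may replace $g_\e$ by any germ of a vertical metric.
\end{lem}

\begin{proof}
At a given point $\rho_l$ is a complex polynomial in the jet of the
connection form. It vanishes on skew-Hermitian jets, and hence on all
jets.

Pull back the data by the dilation $(z,x)\mapsto(\e z,\e x)$. The metric
becomes $\e^2g_\e$, the horizontal distribution becomes $T^H_\e$, and
$\Phi_k$ becomes $\e^k(\Phi_\e)_k$. Multiplying the metric by $\e^2$
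multiplies $D$ by $\e^{-1}$ and $c(T)$ by $\e$. It multiplies $m(\alpha)$
by $\e^{-j}$ if $\alpha$ has vertical degree $j$. So the part of
$m(\Phi)$ of horizontal degree $h$ becomes $\e^h$ times the corresponding
part of $m(\Phi_\e)$, formed with $g_\e$. The pull-back of $\Af_\Phi$ is
therefore the superconnection $\Af_{\e\Phi_\e,t}$ of the geometry $G_\e$
at $t=\e^{-2}$. Such a rescaling multiplies $\rho_l$ by $\e^{-2l}$.
Every germ of a connection or of a metric is the pull-back of one defined
on $M_N$, and the lemma follows.
\end{proof}

Since non-unitary connections are allowed, we absorb $\Phi_1$ into
$\nabla$ and assume from now on that $\Phi_1=0$.

To detect forms of low vertical degree we use $n$ auxiliary variables
$v^j$ and the Poincar\'e connection
\[
\nabla^P=d+\ii\sum_jv^jdx^j\ ,\qquad F^P=\ii\sum_jdv^jdx^j\ .
\]
The map $\alpha\mapsto[\alpha\,e^{-F^P}]^\tp$ sends $dx^J$ to a non-zero
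multiple of $dv^{J^c}dx^1\ldots dx^n$, where $J^c$ is the complement of
$J$. Hence, for a form $\alpha$ containing no $dv^j$,
\begin{equation}\label{e:fourier}
[\alpha\,e^{-F^P}]^\tp=0\quad\Longrightarrow\quad\alpha=0\ .
\end{equation}

In the next three propositions we assume the hypothesis of
Theorem~\ref{t:2}(a). Let $\Nn$ be the space of odd $\End W$-valued forms
$\varphi$ in $dz,dx$, with constant coefficients, such that
$\rho'_l(G_0,\nabla;\varphi)=0$ for all $l<0$, all $N$ and all $\nabla$.
By translation invariance it is enough to check this at the origin.
Proposition~\ref{p:pointwise} and the term of order $\e$ in
\eqref{e:blowup} show that $\Phi^0\in\Nn$. The space $\Nn$ is invariant
under changing the sign of any one of the coordinates $z^\alpha,x^i$.
Distinct monomials $dz^Idx^J$ transform by distinct characters of the
group of these sign changes. So each term $dz^Idx^J\otimes w$ of $\Phi^0$
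lies in $\Nn$.

\begin{prop}\label{p:scalar}
$\Phi$ is scalar.
\end{prop}

\begin{proof}
Let $\varphi=dz^Idx^J\otimes w\in\Nn$ have degree $2j+1\geq3$. For
constant matrices $Y,Z$ take
\[
\nabla=\nabla^P+Y\,dy^1+Z\,y^2dy^3\ .
\]
At the origin $d^\nabla\varphi=dy^1dz^Idx^J\otimes[Y,w]$ and
$F=F^P+Z\,dy^2dy^3$. Hence
\[
\tr(d^\nabla\varphi\;e^{-F})
=-\tr([Y,w]Z)\;dy^1dz^Idx^Jdy^2dy^3\,e^{-F^P}\ .
\]
By \eqref{e:lin1} and \eqref{e:fourier}, $\tr([Y,w]Z)=0$ for all $Y,Z$.
So $w$ is scalar. The point $p$ was arbitrary.
\end{proof}

\begin{prop}\label{p:seven}
$\Theta_{\Phi_k}=0$ for $k\geq7$.
\end{prop}

\begin{proof}
We must show that a monomial $\varphi=dz^Idx^J$ of odd degree $k\geq7$
with $|J|\geq2$ is not in $\Nn$. We may take $J=\{1,2\}\cup J'$ with
$J'\subset\{3,\ldots,n\}$. Consider the product family with fibre
$(\Rf/2\pi\Zf)^n$, base coordinates $z,y,v^3,\ldots,v^n$, and connection
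\[
\nabla=d+\ii\,y\sin x^1\,dx^2+\ii\sum_{j\geq3}v^jdx^j\ .
\]
If $\varphi\in\Nn$ then $\frac{d}{ds}\big|_{s=0}\ch(\Af_{s\varphi,t})$
is bounded as $t\to0+$. We compute it from \eqref{e:trans}.

Let $D_y=c^1\dd_1+c^2(\dd_2+\ii y\sin x^1)$ and
$\Delta_v=-\sum_{j\geq3}(\dd_j+\ii v^j)^2$. Then
\[
\Af_{0,t}^2=\Big(tD_y^2+\ii t^{1/2}\sin x^1\,dy\,c^2\Big)
+\Big(t\Delta_v+\ii t^{1/2}\sum_{j\geq3}dv^jc^j\Big)\ ,
\]
and the two brackets commute. Also
$m(\varphi)_t=t^{(1-|I|)/2}dz^Ic^1c^2c^{J'}$. The supertrace selects the
coefficient of $c^1\ldots c^n$. From the exponential of the first bracket
it therefore takes the part of Clifford degree zero, whose trace is
$\frac12\Tr e^{-tD_y^2}$. Here $\Tr$ is the ungraded trace on spinors over
the $2$-torus. From the exponential of the second it takes the factors
$t^{1/2}dv^jc^j$ with $j\notin J$, multiplied by $\Tr e^{-t\Delta_v}$. By
Poisson summation this trace is $(\pi/t)^{(n-2)/2}$, up to an error which
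is $O(t^\infty)$ together with its derivatives in $v$. Thus
\[
\Str\big(m(\varphi)_t\,e^{-\Af_{0,t}^2}\big)
=C\,t^{(3-k)/2}\,\Tr(e^{-tD_y^2})\;dz^Idv^{J^c}+O(t^\infty)
\]
with a constant $C\neq0$.

On the two half-spinor bundles $D_y^2=\nabla^*\nabla\pm b$, where
$b=y\cos x^1$ and $\nabla$ has curvature $\ii b\,dx^1dx^2$. For an
operator $\nabla^*\nabla-E$ with curvature $\Omega$ on a flat torus, the
first three integrated heat coefficients are the integrals of $\tr 1$,
$\tr E$ and $\tr(\frac12E^2+\frac1{12}\sum_{i,j}\Omega_{ij}^2)$
\cite[\S4.1]{Gi}. Here these integrands are $2$, $0$ and $\frac23b^2$.
Hence
\[
\Tr e^{-tD_y^2}=\frac{2\pi}{t}+\frac{\pi}{3}\,y^2t+O(t^2)\ .
\]
So the right side of \eqref{e:trans} at $s=0$ has as leading term a
non-zero multiple of $t^{(5-k)/2}\,y\,dy\,dz^Idv^{J^c}$. This is
unbounded for $k\geq7$.
\end{proof}

\begin{prop}\label{p:closed}
$\Phi$ is closed.
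\end{prop}

\begin{proof}
Take $\nabla=\nabla^P$ and $l<0$, and insert \eqref{e:taylor} into
\eqref{e:blowup}. The part independent of $\Phi$ vanishes by
Theorem~\ref{t:3}. Writing $\rho''_l$ for the part quadratic in $\Phi$
and omitting $\nabla^P$ from the notation, we obtain at the origin
\begin{equation}\label{e:second}
\e\,\rho'_l(G_\e;\Phi^0)+\e^2\rho'_l(G_0;\Phi^1)
+\e^2\rho''_l(G_0;\Phi^0)=O(\e^3)\ .
\end{equation}

Consider the first term. The form $\Phi^0$ is closed and scalar. Its
components of degree at least $7$ are inessential by
Proposition~\ref{p:seven}, and contribute nothing by Lemma~\ref{l:gauge}.
By Corollary~\ref{c:linear}(b) the component of degree $3$ contributes
nothing, and that of degree $5$ contributes only to $l=-1$, through terms
containing the curvature $R$ of $G_\e$. That curvature is $O(\e^2)$. So
the first term of \eqref{e:second} is $O(\e^3)$.

The third term vanishes. To see this, put the data $G_0$, $\nabla^P$ and
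$s\Phi^0$ on the product family with fibre $(\Rf/2\pi\Zf)^n$. They are
invariant under translations in $x$ and $z$. A translation in $v$ changes
$\nabla^P$ by a closed scalar $1$-form, which is locally a scalar gauge
transformation. So the heat coefficients $k_r$ are constant. The
coefficients in the expansion of the supertrace in \eqref{e:trans} are
then constant forms, and hence closed. It follows that the fibre integral
of $\rho_l(G_0;s\Phi^0)$ does not depend on $s$. As the integrand is
constant, $\rho_l(G_0;s\Phi^0)$ itself does not depend on $s$.

We conclude that $\rho'_l(G_0;\Phi^1)(0)=0$ for $l<0$. Now $d\Phi^1$ is
the constant form $d\Phi(p)$. Suppose it is non-zero, and let $k=2j+1$
be the largest degree with $d\Phi_k(p)\neq0$. The components of $\Phi^1$
of lower degree do not contribute to $\rho'_{-j}$, by
Corollary~\ref{c:linear}(a). Those of higher degree are closed. They are
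either inessential, or of degree $5$, in which case
Corollary~\ref{c:linear}(b) applies with $R=0$. So they do not contribute
either. By \eqref{e:lin1} we get $[d\Phi_k(p)\,e^{-F^P}]^\tp=0$,
contradicting \eqref{e:fourier}.
\end{proof}

This proves Theorem~\ref{t:2}(a). The following proposition completes
the proof of Theorem~\ref{t:1}.

\begin{prop}\label{p:five}
If {\rm(a)} or {\rm(b)} of Theorem~\ref{t:1} holds, then
$\Theta_{\Phi_5}=0$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:pointwise} and the last part of
Lemma~\ref{l:blowup}, $\rho'_{-1}(\Phi^0)(0)=0$ for the product
horizontal distribution and arbitrary germs of vertical metric and
connection. As in the previous proof, only $\varphi=\Phi^0_5$
contributes. Take $\nabla=\nabla^P$ and the metric with matrix
\[
g=I+y^1I+y^2Y+y^3Z\ ,
\]
where $Y,Z$ are real symmetric matrices. By \eqref{e:lin2},
\eqref{e:lowest} and \eqref{e:fourier}, $d\tr(R\,\Theta_\varphi)$
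vanishes at the origin.

Put $\gamma=g^{-1}dg$. In the frame $\dd/\dd x^i$ we have
$\nabla^{M/B}=d+\frac12\gamma$ and $R=-\frac14\gamma^2$. Also
$\Theta_\varphi=g^{-1}\Theta^0$, where $\Theta^0=\Theta_{\Phi_5}(p)$ is a
constant skew matrix of $3$-forms in $dz,dx$. Since $d(\gamma^2)=0$ and
$d\Theta_\varphi=-\gamma\,\Theta_\varphi$, at the origin
\[
d\tr(R\,\Theta_\varphi)=\tfrac14\tr(\gamma^3\Theta_\varphi)
=\tfrac14\,dy^1dy^2dy^3\,\tr\big([Y,Z]\,\Theta^0\big)\ .
\]
The commutators of symmetric matrices span the skew matrices. Hence
$\Theta^0=0$.
\end{proof}

\section{Five-Forms and Single Operators}

\begin{proof}[Proof of Theorem~\ref{t:2}{\rm(b)}]
Write $\nabla_j=\dd_j+A_j$ locally along the fibres. For
$\Phi=\lambda\,dx^1\ldots dx^5$ we have $m(\Phi)^2=-\lambda^2$, and
Lemma~\ref{l:lich} gives
\[
\Af_\Phi^2=-\sum_j(\dd_j+A_j)^2-2\sum_{j\leq5}\omega_j(\dd_j+A_j)
-\lambda^2+m(F)\ .
\]
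Here $\omega_j=\pm\lambda\,c^jc^1\ldots c^5$ is constant. For an operator
$-\sum\dd_j^2+\sum b_j\dd_j+b_0$ the coefficient $k_r$ is a universal
non-commutative polynomial of weight $2r$ in the derivatives of the
coefficients, where $b_j$ has weight $1$, $b_0$ has weight $2$ and each
derivative adds $1$ \cite[\S1.8]{Gi}. So $k_r$ is a sum of words of weight
$2r$ in the letters
\[
\omega_j\ ,\qquad\lambda^2\ ,\qquad\dd^\gamma A_j\ ,\qquad
m(\dd^\gamma F)\ .
\]
These have weights $1$, $2$, $1+|\gamma|$, $2+|\gamma|$, and degrees $4$,
$0$, $0$, $2$ in $\Cc$.

Expand each $m(\dd^\gamma F)$ in monomials. Every $\omega_j$ commutes up
to sign with every monomial, so we can collect the $h$ letters $\omega_j$
of a word into a single product. This product is an even element of the
algebra generated by $c^1,\ldots,c^5$. Its degree is therefore at most
$4$, and it is at most $2$ if $h=2$. The rest of the word has degree at
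most $2r-h$, and at most $2r-h-2$ if the letter $\lambda^2$ occurs. So the
word has degree at most $2r+1$, unless $h=1$ and $\lambda^2$ does not
occur. The degree is even, so it is in fact at most $2r$, and by
\eqref{e:rho} the word contributes no negative power of $t$.

The excluded words are those linear in $\lambda$. Hence
$\rho_l(\Phi)=\rho'_l(\Phi)$ for $l<0$, and this vanishes by
Corollary~\ref{c:linear}(b) because $R=0$. Convergence follows from
\eqref{e:chexp} and \eqref{e:logc}.
\end{proof}

For the two corollaries, $B$ is a point and $N=0$. Sufficiency in
Corollary~\ref{c:1} is contained in Theorem~\ref{t:3}. For necessity we
use the following observation. Let $H$ be a scalar $3$-form and let
$\nabla_\e$ be germs of connections on a line bundle, depending smoothly
on $\e\geq0$. In the notation of \eqref{e:taylor}, $H^0$ is a closed
$3$-form, so $\rho_{-1}(g_\e,\nabla_\e;\e H^0)=0$ by Theorem~\ref{t:3}.
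Hence by \eqref{e:lin1}
\begin{equation}\label{e:three}
\rho_{-1}(g_\e,\nabla_\e;\e H_\e)(0)
=-\e^2(2\pi\ii)^{-n/2}\big[dH(p)\,e^{-F_0}\big]^\tp+O(\e^3)\ ,
\end{equation}
where $F_0$ is the curvature of $\nabla_0$ at the origin. We assume
$n\geq4$, since for $n=2$ the conditions in both corollaries are empty.

\begin{proof}[Proof of Corollary~\ref{c:1}]
Suppose that \eqref{e:single} always converges. Consider the constant odd
forms $\varphi$ on $\Rf^n$ with $\rho'_l(g,\nabla;\varphi)(0)=0$ for all
$l<0$ and all germs $g,\nabla$. By Lemma~\ref{l:blowup} they include
$\Phi^0$. They form a ${\rm GL}(n,\Rf)$-invariant subspace, which is thus
a sum of exterior powers. To prove that $\Phi_k=0$ for odd $k$ with
$5\leq k\leq n-1$, it is enough to show that $\varphi=dx^1\ldots dx^k$ is
not in this subspace.

Take
\[
g=e^{2f(x^n)}\big((dx^1)^2+(dx^2)^2\big)+\sum_{j\geq3}(dx^j)^2
\]
and a connection with curvature
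\[
F=\ii\mu\,(dx^{k+1}dx^{k+2}+\ldots+dx^{n-2}dx^{n-1})\ .
\]
In the orthonormal frame along the coordinate axes, the entries of $R$
have indices in $\{1,2,n\}$ and those of $\Theta_\varphi$ have indices at
most $k$. So only the $(1,2)$-plane contributes to
$\tr(R\,\Theta_\varphi)$. Its sectional curvature is $-(f')^2$, and
$\tr(R\,\Theta_\varphi)$ is a non-zero constant multiple of
$(f')^2\varphi$. By \eqref{e:lin2} and \eqref{e:lowest}, the coefficient
of $\mu^{(n-k-1)/2}$ in $\rho'_{(3-k)/2}(\varphi)(0)$ is a non-zero
multiple of $f'(0)f''(0)$. We can choose $f$ so that this does not
vanish.

Thus, after absorbing $\Phi_1$, the form $\Phi$ is a $3$-form $H$. By
\eqref{e:blowup} and \eqref{e:three}, $dH(p)\wedge F_0^{\,n/2-2}=0$ for
every constant $2$-form $F_0$. These powers span the forms of degree
$n-4$, so $dH(p)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:2}]
By \cite[Theorem 2.2]{B2}, on $\Aa^{0,*}(X,L)$ one has
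$\sqrt2\,(\bar\dd+\bar\dd^*)=D+c(H)$. Here $H$ is a non-zero constant
multiple of $(\dd-\bar\dd)\omega$, and $D$ is locally the Dirac operator
twisted by $W=K_X^{-1/2}\otimes L$ with its Chern connection. The $\rho_l$
are local, so no spin structure on $X$ is needed. The form $dH$ is a
non-zero multiple of $\dd\bar\dd\omega$. If it vanishes, the supertrace
converges by Theorem~\ref{t:3}.

Conversely, suppose that it converges for every metric on $L$. Take
holomorphic coordinates centred at $p$ and a Hermitian quadratic form $Q$
in them. For $\e>0$ give $L$ a metric equal to $\exp(-\e^{-2}Q)$ near $p$.
The pull-back $\nabla_\e$ of the connection on $W$ by the dilation extends
smoothly to $\e=0$, with $F_0=\dd\bar\dd Q$. As in the proof of
Lemma~\ref{l:blowup}, the left side of \eqref{e:three} vanishes. Hence,
with $\nu=n/2$,
\[
\dd\bar\dd\omega(p)\wedge(\dd\bar\dd Q)^{\nu-2}=0
\]
for every $Q$. These powers span the forms of type $(\nu-2,\nu-2)$, and
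$\dd\bar\dd\omega$ has type $(2,2)$. Therefore $\dd\bar\dd\omega(p)=0$.
\end{proof}

\begin{thebibliography}{BGKS}

\bibitem[BGKS]{BGKS} Beneventano, C.G., Gilkey, P., Kirsten, K.,
Santangelo, E.M.: 2012, `Heat trace asymptotics and the Gauss-Bonnet
theorem for general connections', arXiv:1201.6301.

\bibitem[BGV]{BGV} Berline, N., Getzler, E., Vergne, M.: {\it Heat
Kernels and Dirac Operators}, Grundlehren Math. Wiss. {\bf 298},
Springer, 1992.

\bibitem[B1]{B1} Bismut, J.-M.: 1986, `The Atiyah-Singer index theorem
for families of Dirac operators: two heat equation proofs',
{\it Invent. Math.} {\bf 83}, 91--151.

\bibitem[B2]{B2} Bismut, J.-M.: 1989, `A local index theorem for non
K\"ahler manifolds', {\it Math. Ann.} {\bf 284}, 681--699.

\bibitem[B3]{B3} Bismut, J.-M.: {\it Hypoelliptic Laplacian and
Bott-Chern Cohomology}, Progr. Math. {\bf 305}, Birkh\"auser, 2013.

\bibitem[BF]{BF} Bismut, J.-M., Freed, D.S.: 1986, `The analysis of
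elliptic families II', {\it Comm. Math. Phys.} {\bf 107}, 103--163.

\bibitem[CZ]{CZ} Chand\'{\i}a, O., Zanelli, J.: 1997, `Topological
invariants, instantons, and the chiral anomaly on spaces with torsion',
{\it Phys. Rev. D} {\bf 55}, 7580--7585.

\bibitem[G1]{G1} Getzler, E.: 1986, `A short proof of the local
Atiyah-Singer index theorem', {\it Topology} {\bf 25}, 111--117.

\bibitem[G2]{G2} Getzler, E.: 1991, `The Thom class of Mathai and Quillen
and probability theory', in {\it Stochastic Analysis and Applications
(Lisbon, 1989)}, Progr. Probab. {\bf 26}, Birkh\"auser, 111--122.

\bibitem[Gi]{Gi} Gilkey, P.B.: {\it Invariance Theory, the Heat Equation,
and the Atiyah-Singer Index Theorem}, 2nd edition, CRC Press, 1995.

\bibitem[GNP]{GNP} Gilkey, P.B., Nik\v{c}evi\'c, S., Pohjanpelto, J.:
1997, `The local index formula for a Hermitian manifold',
{\it Pacific J. Math.} {\bf 180}, 51--56.

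\bibitem[K]{K} Kahle, A.: 2011, `Superconnections and index theory',
{\it J. Geom. Phys.} {\bf 61}, 1601--1624. arXiv:0810.0820.

\bibitem[S]{S} Scott, S.: 2004, `Zeta forms and the local family index
theorem', arXiv:math/0406294.

\end{thebibliography}

\end{document}
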